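\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hn}{{\mathscr H}^{n-1}}
\newcommand{\Ho}{{\mathscr H}^{1}}
\newcommand{\Ln}{{\mathscr L}^{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\res}{\mathbin{\vrule height 1.4ex depth 0pt width .1ex\vrule height .1ex depth 0pt width 1.1ex}}
\newcommand{\wV}{\widehat V}
\newcommand{\wJ}{\widehat{\mathcal J}}
\newcommand{\J}{{\mathcal J}}

\title[Optimal fire confinement without controllability]{Optimal fire confinement without controllability: nonexistence and relaxation}
\author{Claude}
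\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the existence of optimal strategies for Bressan's dynamic blocking problem. For a constant nonzero set of fire velocities, we prove that they exist for all smooth data only if the fire is planar and can move in every direction. We then determine the relaxed problem and solve it in every dimension.
\end{abstract}

\maketitle

\section{INTRODUCTION}

This paper deals with the existence of optimal strategies in the dynamic blocking problem introduced in \cite{B07}. A fire spreads according to a differential inclusion $\dot x\in F(x)$, and a barrier is built in real time, at a given speed, in order to contain it. One has to minimize the value of the burned region plus the cost of the barrier.

Bressan and De Lellis \cite{BDL} proved that an optimal strategy exists in the plane if all sets $F(x)$ contain a fixed disc centred at the origin. A second proof, based on $SBV$ subsolutions of a Hamilton--Jacobi equation, is due to De Lellis and Robyr \cite{DLR}. Recent work concerns the regularity of optimal barriers and the least speed needed to block an isotropic planar fire (see \cite{BC}, \cite{BZ}, \cite{BT}). The hypothesis on $F$ excludes a fire which cannot move against the wind, and Bressan asked whether it can be weakened to $0\in F(x)$ (see \cite{B13}). To our knowledge this question has remained open, as has the existence of optimal strategies in dimension $n\ge3$.

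We show that both extensions are false. For a constant set $F\ne\{0\}$, existence holds for all smooth data if and only if $n=2$ and $0$ is an interior point of $F$ (Theorem~\ref{t:sharp}). In the plane it may fail even when all weights are constant: in Theorem~\ref{t:even} the infimum is computed for every construction speed $\sigma\ge4$, and it is attained exactly when $\sigma$ is an even integer.

We then identify what minimizing sequences converge to. A wall which has to stop the fire only in certain directions can be replaced by a shorter Venetian blind. Accordingly, in the relaxed problem the area of the barrier is weighted by a function of its oriented normal (Definition~\ref{d:rel}). We prove that this problem has a solution in every dimension, provided the sets $F(x)$ have interior points, and that its minimum is a limit of classical infima (Theorems~\ref{t:ex} and~\ref{t:rel}). For a fire which can move in every direction, and for a constant strong wind, the relaxed minimum and the classical infimum coincide for all but countably many construction speeds.

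To obtain compactness we record the barrier by an increasing family of measures, which is only required to dominate the discontinuities of the arrival time. An internal variable of this kind, together with a Helly-type selection, is used for cohesive cracks in \cite{DMZ}. The harder step is to return from the relaxed problem, which ignores null sets, to barriers which stop \emph{every} trajectory. We cover the jump set by small balls, as in \cite{FL}, place in each ball a Venetian blind (a classical construction, see \cite{Fal}), and follow each trajectory by a chain of balls in which the relaxed fire has a definite density.

\section{SETTING}\label{s:set}

Let $n\ge2$. We write $|E|=\Ln(E)$ for the Lebesgue measure, $\Hn$ for the Hausdorff measure, $B_r(x)$ for open balls, and $\omega_k$ for the volume of the unit ball of $\R^k$. For rectifiable sets and $BV$ functions we use the notation and the basic results of \cite{AFP}.

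The fire starts from a nonempty bounded open set $R_0\subset\R^n$. Its velocities are described by a multifunction $F$ such that
\begin{itemize}
\item[$(F_1)$] $F(x)$ is compact and convex, and $0\in F(x)\subset\overline B_M$ for a constant $M\ge1$;
\item[$(F_2)$] $x\mapsto F(x)$ is continuous for the Hausdorff distance $d_H$.
\end{itemize}
We say that $F$ is \emph{controllable} if there is $r_0>0$ with $\overline B_{r_0}\subset F(x)$ for every $x$. Comparing support functions one sees that, for $0\le b<a$,
\begin{equation}\label{canc}
\overline B_a(w)\subset F(x),\quad d_H(F(x),F(y))\le b\quad\Longrightarrow\quad \overline B_{a-b}(w)\subset F(y).
\end{equation}
Hence the sets $O_v:=\{x:v\in\intr F(x)\}$ are open. We shall also use the inner approximations
\[
F_\eps(x):=\{0\}\cup\{\lambda w: 0\le\lambda\le1,\ \overline B_\eps(w)\subset F(x)\}.
\]

The value of the land is a nonnegative function $\alpha\in L^1_{loc}(\R^n)$. The cost of the barrier and the effort needed to build it are finite lower semicontinuous functions $\beta\ge0$ and $\psi\ge\psi_0>0$.

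A \emph{strategy} is an increasing family $\gamma(t)$, $t\ge0$, of countably $\Hn$-rectifiable Borel sets. It is \emph{admissible} for the speed $\sigma>0$ if
\[
\int_{\gamma(t)}\psi\,d\Hn\le\sigma t\qquad\text{for every }t\ge0 .
\]
A \emph{trajectory} is an absolutely continuous curve $x\colon[0,t]\to\R^n$ with $x(0)\in R_0$ and $\dot x\in F(x)$ a.e. It \emph{avoids} $\gamma$ if $x(s)\notin\gamma(s)$ for every $s\in[0,t]$. The endpoints of these trajectories form the set $R^\gamma(t)$. We put $R^\gamma_\infty:=\bigcup_tR^\gamma(t)$ and $\gamma_\infty:=\bigcup_t\gamma(t)$.

To avoid questions of measurability, for every rational $q>0$ we choose a measurable hull $H_q$ of $\bigcup_{s<q}R^\gamma(s)$, and we define the \emph{arrival time} by $u^\gamma(x):=\inf\{q:x\in H_q\}$. Then $\{u^\gamma<t\}$ is a measurable hull of $\bigcup_{s<t}R^\gamma(s)$ for every $t\in(0,\infty]$. The cost of $\gamma$ is
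\[
\J(\gamma):=\int_{\{u^\gamma<\infty\}}\alpha\,dx+\int_{\gamma_\infty}\beta\,d\Hn ,
\]
so that the first integral is over $R^\gamma_\infty$ whenever this set is measurable. The infimum of $\J$ among admissible strategies is denoted by $V(F,\sigma)$. These definitions make sense for arbitrary velocity sets, in particular for $F_\eps$.

The theorem of \cite{BDL} states that a finite infimum is attained if $n=2$, $|\partial R_0|=0$, and $F$ is Lipschitz continuous and controllable.

\section{Relaxed strategies and main results}\label{s:def}

In the definitions of this section we assume that
\begin{itemize}
\item[$(F_3)$] $\intr F(x)\ne\emptyset$ for every $x$.
\end{itemize}
For a unit vector $\nu$ we set
\[
\varphi(x,\nu):=\sup\Big\{\frac{(v\cdot\nu)^+}{|v|}:\ v\in\intr F(x),\ v\ne0\Big\}.
\]
This is the length of the projection of $\nu$ onto the closed convex cone $\mathcal C(x)$ generated by $F(x)$. For $w\in BV_{loc}(\R^n)$ we denote by $\tilde Dw$ the diffuse part of $Dw$, by $J_w$ the jump set, by $w^-<w^+$ the traces, and by $\nu_w$ the normal pointing towards $w^+$.

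\begin{definition}\label{d:sub}
A measurable function $u\colon\R^n\to[0,\infty]$ is a \emph{subsolution} if $u=0$ a.e.\ in $R_0$ and, for every $t>0$ and every $v\in\R^n$,
\[
u\wedge t\in BV_{loc}(\R^n)\qquad\text{and}\qquad v\cdot\tilde D(u\wedge t)\le\Ln\ \text{ in }O_v .
\]
\end{definition}

Up to $\Hn$-null sets, the jump sets of the truncations increase with $t$. Their union $J_u$ carries a normal $\nu_u$ and a lower trace $u^-$, and $J_{u\wedge t}=J_u\cap\{u^-<t\}$. We define
\[
\mu^u_t:=\varphi(x,\nu_u)\,\Hn\res J_{u\wedge t},\qquad \mu^u:=\varphi(x,\nu_u)\,\Hn\res J_u .
\]

\begin{definition}\label{d:rel}
A \emph{relaxed strategy} for the speed $\sigma$ is a subsolution $u$ such that $\int\psi\,d\mu^u_t\le\sigma t$ for every $t>0$. Its cost is
\[
\wJ(u):=\int_{\{u<\infty\}}\alpha\,dx+\int\beta\,d\mu^u ,
\]
and $\wV(\sigma)$ is the infimum of $\wJ$ among these functions.
\end{definition}

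\begin{remark}
If $F$ is controllable, then $\varphi=1$, the truncations of $u$ belong to $SBV_{loc}$, and the differential inequality reads $\max_{v\in F(x)}v\cdot\nabla u\le1$. For $n=2$ these are the subsolutions of \cite{DLR}. In general $u$ may have a Cantor part, and it may jump at no cost across a surface which the fire cannot cross in the direction $\nu_u$.
\end{remark}

We begin with the negative results, in which $(F_3)$ is not assumed.

\begin{theorem}\label{t:sharp}
Let $F\ne\{0\}$ be independent of $x$ and let $\psi=1$. If $n\ge3$, or if $0\notin\intr F$, then there exist a convex set $R_0$, a speed $\sigma$, and nonnegative functions $\alpha,\beta\in C^\infty(\R^n)$ such that $V(F,\sigma)$ is finite and is not attained.
\end{theorem}

The only remaining case, $n=2$ and $0\in\intr F$, is covered by \cite{BDL}.

\begin{theorem}\label{t:even}
Let $n=2$, let $\alpha=\beta=\psi=1$, and let $F$ be constant, with $\{0,e_1,e_2\}\subset F\subset[0,1]^2$. Let $R_0$ be the open triangle with vertices $(0,0)$, $(-2,-1)$, $(-1,-2)$. Then for every $\sigma\ge4$
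\[
V(F,\sigma)=\frac{11}2+\frac8\sigma ,
\]
and an optimal strategy exists if and only if $\sigma$ is an even integer.
\end{theorem}

The next two theorems show that relaxed strategies are the right substitute.

\begin{theorem}\label{t:ex}
Assume $(F_1)$--$(F_3)$. For every $\sigma>0$ the infimum $\wV(\sigma)$ is attained, and $\wV(\sigma)\le V(F,\sigma)$. If $\gamma_k$ are admissible strategies, a subsequence of $u^{\gamma_k}$ converges a.e.\ to a relaxed strategy $u$ with $\wJ(u)\le\liminf_k\J(\gamma_k)$.
\end{theorem}

\begin{theorem}\label{t:rel}
Assume $(F_1)$--$(F_3)$. Suppose that $R_0$ has Lipschitz boundary, that $\beta$ and $\psi$ are bounded and continuous, and that $\alpha$ and $\beta$ are bounded below by a positive constant. Then
\begin{equation}\label{rel1}
\wV(\sigma)=\lim_{\eps\to0^+}V(F_\eps,\sigma+\eps)\qquad\text{for every }\sigma>0 .
\end{equation}
Suppose in addition that one of the following conditions holds:
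\begin{itemize}
\item[(a)] $F$ is controllable;
\item[(b)] $F$ is constant, the cone $\mathcal C$ contains no line, and $R_0$ is convex.
\end{itemize}
Then
\begin{equation}\label{rel2}
\wV(\sigma)=\lim_{\sigma'\downarrow\sigma}V(F,\sigma')\qquad\text{for every }\sigma>0 .
\end{equation}
In particular $\wV(\sigma)=V(F,\sigma)$ for all but countably many $\sigma$.
\end{theorem}

\begin{remark}
Condition (b) holds in Theorem~\ref{t:even}, where therefore $\wV=V$ for every $\sigma\ge4$. We do not know whether \eqref{rel2} holds without (a) or (b). In our example for a controllable fire in dimension $n\ge3$ the function $\beta$ has zeros, and we do not decide whether a classical minimizer exists in that case when $\beta$ is continuous and positive.
\end{remark}

\section{Some tools}\label{s:tools}

In this section and in the next one we assume $(F_1)$--$(F_3)$. Given a measurable function $u\colon\R^n\to[0,\infty]$, we put $E_t:=\{u<t\}$ and $\chi(t,x):=1_{E_t}(x)$. Given also an increasing family $\mu_t$ of finite nonnegative Borel measures, we consider the distributional inequality
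\begin{equation}\label{tr}
\partial_t\chi+v\cdot D_x\chi+|v|\,\mu_t\otimes dt\ge0 .
\end{equation}

\begin{lemma}\label{l:cl}
Let $\gamma$ be an admissible strategy and let $u=u^\gamma$ be its arrival time for some velocity sets $G(x)$. If $v\in G(x)$ for every $x$ in an open set $O$, then \eqref{tr} holds in $(0,\infty)\times O$ with $\mu_t=\Hn\res\gamma(t)$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C^\infty_c((0,\infty)\times O)$ and let $\tau>0$ be small. Suppose that $\zeta(t,x)>0$ and that $x$ is reached before time $t$. If the segment $[x,x+\tau v]$ misses $\gamma(t+\tau)$, then $x+\tau v$ is reached before time $t+\tau$. Thus, where $\zeta(t,\cdot)>0$, the set $E_t$ is a.e.\ contained in the union of the measurable sets $E_{t+\tau}-\tau v$ and $\gamma(t+\tau)-[0,\tau]v$. The area formula gives
\[
\int\zeta(t,x)\big(\chi(t,x)-\chi(t+\tau,x+\tau v)\big)dx\le|v|\int_0^\tau\!\!\int\zeta(t,y-sv)\,d\mu_{t+\tau}(y)\,ds .
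\]
Integrating in $t$, dividing by $\tau$, and letting $\tau\to0$, we obtain \eqref{tr}.
\end{proof}

\begin{lemma}\label{l:bv}
Suppose that \eqref{tr} holds in $(0,\infty)\times B_{2\rho}(a)$ for $n$ linearly independent vectors $v_1,\dots,v_n$. Then for every $T>0$
\[
|D(u\wedge T)|(B_\rho(a))\le C\big(1+\mu_{T+1}(\R^n)\big),
\]
where $C$ depends only on $T$, $\rho$, and the vectors $v_i$.
\end{lemma}

\begin{proof}
The left-hand sides of \eqref{tr}, as well as $\partial_t\chi$, are nonnegative measures. We test them with $\theta(t)\zeta(x)$, where $\zeta$ is a cut-off between the two balls, $\theta\in C_c^\infty(0,T+1)$ equals $1$ on $[\delta,T]$, and $\int|\theta'|=2$. Letting $\delta\to0$, we find that their masses in $(0,T)\times B_\rho(a)$ satisfy the required bound. Hence so does the total variation of $D_x\chi$. It remains to note that $u\wedge T=T-\int_0^T\chi\,dt$.
\end{proof}

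The next lemma shows that $\mu^u_t$ is the least family for which \eqref{tr} holds.

\begin{lemma}\label{l:char}
Let $u=0$ a.e.\ in $R_0$.
\begin{itemize}
\item[(a)] If \eqref{tr} holds in $(0,\infty)\times O_v$ for every $v$, then $u$ is a subsolution and $\mu_t^u\le\mu_t$ for every $t>0$.
\item[(b)] If $u$ is a relaxed strategy, then for every $v$
\begin{equation}\label{tr2}
\partial_t\chi+v\cdot D_x\chi\ge-(v\cdot\nu_u)^+\,\Hn\res J_{u\wedge t}\otimes dt\quad\text{in }(0,\infty)\times O_v .
\end{equation}
In particular \eqref{tr} holds there with $\mu_t=\mu^u_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $T$ and let $w:=u\wedge T$. In both cases $w\in BV_{loc}$; in case (a) this follows from Lemma~\ref{l:bv} and $(F_3)$. We work in $(0,T)\times\R^n$. By the coarea formula, $D_x\chi=D1_{E_t}\otimes dt$ is a Radon measure whose projection on $\R^n$ is $-Dw$. Let $S_w$ be the approximate discontinuity set of $w$, let $\tilde w$ be the approximate limit, and let
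\[
\mathcal G:=\{(t,x):0<t<T,\ x\notin S_w,\ \tilde w(x)=t\}.
\]
If $x\notin S_w$ lies in the essential boundary of $E_t$, then $\tilde w(x)=t$. A point of $J_w$ lies in this boundary, with outer normal $\nu_w$, if $w^-<t<w^+$, and it does not if $t\notin[w^-,w^+]$. Moreover $\Hn(S_w\setminus J_w)=0$, and the sets $J_w\cap\{w^\pm=t\}$ are $\Hn$-null for all but countably many $t$. Therefore
\begin{equation}\label{dec}
D_x\chi=D_x\chi\res\mathcal G-\nu_w\,\Hn\res(J_w\cap\{w^-<t<w^+\})\otimes dt ,
\end{equation}
and the projection of the first term is $-\tilde Dw$.

The measure $\partial_t\chi$ is concentrated on $\mathcal G$, and its projection is $\Ln\res\{0<u<T\}$. The projection is injective on $\mathcal G$, and $\tilde Dw$ is concentrated on the image of $\mathcal G$. Hence $(\partial_t\chi+v\cdot D_x\chi)\res\mathcal G\ge0$ over $O_v$ if and only if $v\cdot\tilde Dw\le\Ln$ in $O_v$. Together with \eqref{dec}, this proves (b).

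As for (a), the measure $\mu_t\otimes dt\le\mu_T\otimes dt$ vanishes on $\mathcal G$ by Fubini's theorem. Restricting \eqref{tr} to $\mathcal G$, we see that $u$ is a subsolution. Restricting it to the complement, we get for a.e.\ $s\in(0,T)$ and for every rational $v\neq0$
\[
\frac{(v\cdot\nu_w)^+}{|v|}\,\Hn\res(O_v\cap J_w\cap\{w^-<s<w^+\})\le\mu_s .
\]
For $t<T$ we take the supremum over these $v$ and over a countable dense set of such $s\in(0,t)$. This gives $\mu^u_t\le\mu_t$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $u_k=0$ a.e.\ in $R_0$, and let $\mu^k_t$ be increasing families with $\int\psi\,d\mu^k_t\le\sigma_kt$, where $\sigma_k\to\sigma$. Suppose that for every $v$ and every open set $U\Subset O_v$ the pair $(u_k,\mu^k_t)$ satisfies \eqref{tr} in $(0,\infty)\times U$ for $k$ large. Then a subsequence of $u_k$ converges a.e.\ to a relaxed strategy $u$ for the speed $\sigma$, and
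\begin{equation}\label{lsc}
\wJ(u)\le\liminf_{k\to\infty}\Big(\int_{\{u_k<\infty\}}\alpha\,dx+\sup_t\int\beta\,d\mu^k_t\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the lower limit is a limit. By Lemma~\ref{l:bv} and a diagonal argument, we may also assume that $u_k\to u$ a.e., with values in $[0,\infty]$, and that $\mu^k_q$ converges weakly$^*$ to a measure $\bar\mu_q$ for every rational $q>0$. Let $\mu_t:=\inf_{q>t}\bar\mu_q$. By monotonicity,
\[
\limsup_{k\to\infty}\int\zeta\,d\mu^k_t\le\int\zeta\,d\mu_t\qquad\text{for every $t$ and every }0\le\zeta\in C_c(\R^n).
\]
Since $\chi_k\to\chi$ a.e., Fatou's lemma shows that $(u,\mu_t)$ satisfies \eqref{tr} in $(0,\infty)\times O_v$. By Lemma~\ref{l:char}, $u$ is a subsolution and $\mu^u_t\le\mu_t$.

For every rational $q>t$, lower semicontinuity gives $\int\psi\,d\mu^u_t\le\sigma q$ and $\int\beta\,d\mu^u_t\le\liminf_k\int\beta\,d\mu^k_q$. Hence $u$ is a relaxed strategy. Finally $1_{\{u<\infty\}}\le\liminf_k1_{\{u_k<\infty\}}$ a.e., and \eqref{lsc} follows.
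\end{proof}

The following lemma carries a density bound from one ball to another. Given $c_0\in(0,1/2]$ and $r>0$, we say that a point $z$ is \emph{lit at time $t$} if $|E_t\cap B_r(z)|\ge c_0|B_r|$.

\begin{lemma}\label{l:lit}
Let $u$ be a relaxed strategy, let $t,\tau>0$, and let $z'=z+\tau w$ and $Z:=[z,z']+B_r$. Suppose that for every $v\in B_{2r/\tau}(w)$ we have $Z\subset O_v$ and
\begin{equation}\label{small}
\int_{Z\cap J_{u\wedge(t+\tau)}}(v\cdot\nu_u)^+d\Hn\le\frac{c_0|B_r|}{2^{n+2}\tau}.
\end{equation}
If $z$ is lit at time $t$, then $z'$ is lit at time $t+\tau$.
\end{lemma}

\begin{proof}
Fix such a $v$. Let $A:=B_r(z)\cap B_r(z'-\tau v)$, and let $\zeta\in C_c^\infty(A)$ with $0\le\zeta\le1$. The function $s\mapsto\int\zeta(y-(s-t)v)\chi(s,y)\,dy$ is left continuous. By \eqref{tr2}, its decrease between $t$ and $t+\tau$ is at most $\tau$ times the integral in \eqref{small}. As $\zeta$ is arbitrary,
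\[
|\{x\in A:\ x\in E_t,\ x+\tau v\notin E_{t+\tau}\}|\le2^{-n-2}c_0|B_r| .
\]
We integrate with respect to $\tau v$, which varies in a ball of radius $2r$, and obtain
\[
|B_r(z)\cap E_t|\;|B_r(z')\setminus E_{t+\tau}|\le\tfrac14c_0|B_r|^2 .
\]
Since $z$ is lit, $|B_r(z')\setminus E_{t+\tau}|\le|B_r|/4$.
\end{proof}

Our last tool is the Venetian blind.

\begin{lemma}\label{l:blind}
Let $\Sigma$ be a $C^1$ hypersurface with unit normal $\nu$ at $a\in\Sigma$, and suppose that $\varphi(a,\nu)>0$. There is a $C^1$ function $f$ near $a$, with $\Sigma=\{f=0\}$ and $\nabla f(a)=\nu$, which has the following property. Given $\kappa>0$, if $\rho$ is small enough and $U:=B_\rho(a)$, then for every $h>0$ there exist an open set $A\subset U$ and a rectifiable Borel set $S\subset U$ such that
\begin{itemize}
\item[(a)] $U\cap\{f<-h\}\subset A\subset\{f<h\}$;
\item[(b)] $\Hn(S)\le(1+\kappa)\varphi(a,\nu)\,\omega_{n-1}\rho^{n-1}$;
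\item[(c)] every absolutely continuous curve in $U$ with velocity in $F(a)$ which goes from $A$ to $U\setminus A$ meets $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nu=q+p$, where $q$ is the projection of $\nu$ onto $\mathcal C(a)$. Then $|q|=\varphi(a,\nu)$, $p\cdot q=0$, and $p\cdot v\le0$ for every $v\in F(a)$. Choose orthonormal coordinates $x=(x',x_n)$ with $q=|q|e_n$ and $p=-|p|e_1$. Near $a$ the surface $\Sigma$ is a graph $x_n=g(x')$ with $\nabla g(a')=(|p|/|q|)e_1$. Let $f:=|q|(x_n-g(x'))$. If $p=0$, we take $A:=U\cap\{f<0\}$ and $S:=U\cap\Sigma$.

If $p\ne0$, then $g$ is increasing in $x_1$ near $a'$. For small $\lambda>0$ we define
\[
g_\lambda(x'):=g(\lambda\lceil x_1/\lambda\rceil,x_2,\dots,x_{n-1}),
\]
and we take $A:=U\cap\{x_n<g_\lambda(x')\}$ and $S:=U\cap\{x_n=g_\lambda(x')\}$. The set $A$ is open, since $g_\lambda$ is lower semicontinuous, and (a) holds for $\lambda$ small.

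Along a curve as in (c) the coordinate $x_1$ is nondecreasing. Hence $\lceil x_1/\lambda\rceil$ is constant on a left neighbourhood of the first exit time from $A$, this time included, and the exit point belongs to $S$.

Finally, the slats of $S$ are graphs over $e_n^\perp$ whose slopes tend to $0$ with $\rho$. As $\lambda\to0$, the upper limit of the measure of their projection does not exceed the measure of the projection of $\Sigma\cap\overline U$. The latter is $(|q|+o(1))\omega_{n-1}\rho^{n-1}$, and (b) follows.
\end{proof}

\section{The approximating barriers and proof of the relaxation theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
By Lemma~\ref{l:cl} we can apply Lemma~\ref{l:comp} to the pairs $(u^{\gamma_k},\Hn\res\gamma_k(t))$. This gives the last assertion. In particular relaxed strategies exist and $\wV\le V$. By Lemma~\ref{l:char}(b) we can also apply Lemma~\ref{l:comp} to $(u_k,\mu^{u_k}_t)$, where $u_k$ is a minimizing sequence for $\wJ$. The limit is a minimizer.
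\end{proof}

In the rest of the section the hypotheses of the first part of Theorem~\ref{t:rel} are in force. Since $R_0$ has Lipschitz boundary, there is $c_0\in(0,1/2]$ such that
\begin{equation}\label{dens}
|R_0\cap B_r(x)|\ge c_0|B_r|\qquad\text{for every }x\in\overline R_0\text{ and }r\le1 .
\end{equation}
The main step is the following construction.

\begin{proposition}\label{p:rec}
Let $u$ be a relaxed strategy for the speed $\sigma$, such that $E:=\{u<\infty\}$ is bounded and $\mu:=\mu^u$ is finite. There exist a constant $C$ and a ball $B$ with the following property. For every $\eps,\kappa\in(0,1)$ there is a strategy $\gamma$ with $\gamma_\infty\subset B$ such that
\begin{equation}\label{budget}
\int_{\gamma(t)}\psi\,d\Hn\le\sigma t+C\kappa\quad\text{for }t\ge0,\qquad \int_{\gamma_\infty}\beta\,d\Hn\le\int\beta\,d\mu+C\kappa ,
\end{equation}
and such that the set $R^\gamma_\infty$ relative to the velocities $F_\eps$ is contained in a measurable set $X\subset B$ with $|X\setminus E|\le\kappa$.
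\end{proposition}

\begin{proof}
Let $B$ contain the $2$-neighbourhood of $E$. We fix the constants
\[
N:=\frac{40M}\eps,\qquad\Lambda:=(N+2)M,\qquad c_1:=\frac{c_0\,\omega_n(\eps/64)^n}{2^{n+2}(1+2N)M},\qquad m:=\frac{c_1\kappa}{2n(2\Lambda+2)^n}.
\]
A length $\delta>0$ will be chosen last, smaller than finitely many thresholds which do not depend on the trajectory considered. We use the notion of lit point with $c_0$ as in \eqref{dens} and $r:=\eps\delta/64$.

\emph{Step 1: the covering.} By \eqref{dens} we have $u^-=0$ on $J_u\cap\overline R_0$, so that $\mu(\overline R_0)\le\inf_t\mu^u_t(\R^n)=0$. Since $J_u$ is rectifiable, $\mu$-a.e.\ point $a$ has the following properties. It is a $\mu$-density point of a $C^1$ hypersurface with normal $\nu_u(a)$ at $a$. It is a point of approximate continuity of $\nu_u$ and $u^-$ with respect to $\mu$. Finally, $\mu(B_\rho(a))/(\omega_{n-1}\rho^{n-1})\to\varphi(a,\nu_u(a))>0$ as $\rho\to0$.

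We apply Lemma~\ref{l:blind} at these points and use the Vitali--Besicovitch covering theorem. We obtain finitely many disjoint balls $U_i\subset B\setminus\overline R_0$, with centres $a_i$, normals $\nu_i:=\nu_u(a_i)$, and functions $f_i$, together with compact sets $K_i\subset U_i\cap J_u\cap\{f_i=0\}$, such that:
\begin{itemize}
\item[(i)] the measure $\mu':=\mu\res(\R^n\setminus\bigcup_iK_i)$ has mass at most $m$;
\item[(ii)] in $U_i$ the oscillations of $\beta$ and $\psi$ are at most $\kappa$, $d_H(F(\cdot),F(a_i))\le\eps/8$, and $|\nabla f_i-\nu_i|\le\eps/(32M)$;
\item[(iii)] on $K_i$ we have $|\nu_u-\nu_i|\le\eps/(32M)$ and $|u^--u^-(a_i)|<\kappa$;
\item[(iv)] for every $h>0$ there are sets $A_i$ and $S_i$ satisfying (a) and (c) of Lemma~\ref{l:blind}, with $\Hn(S_i)\le(1+\kappa)\mu(K_i)$.
\end{itemize}
We take $h=\delta^2$ and set $t_i:=u^-(a_i)-5\kappa$.

\emph{Step 2: the barrier.} A closed cube $Q$ of the grid $\delta\mathbb Z^n$ is called \emph{bad} if $\mu'(Q+B_{\Lambda\delta})\ge c_1\delta^{n-1}$. Every point lies in at most $(2\Lambda+2)^n$ of the sets $Q+B_{\Lambda\delta}$. By the choice of $m$, the boundaries of the bad cubes have total area at most $\kappa$. Define
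\[
\gamma(t):=\bigcup_{Q\text{ bad}}\partial Q\ \cup\bigcup_{t_i\le t}S_i .
\]
If $t_i\le t$, then $K_i\subset J_{u\wedge(t+6\kappa)}$ by (iii). Thus \eqref{budget} follows from (ii) and (iv), with $C$ depending only on $\sigma$, $\mu(\R^n)$, $\sup\beta$, and $\sup\psi$.

\emph{Step 3: sampling a trajectory.} Let $x(\cdot)$ be a trajectory for $F_\eps$ which avoids $\gamma$. If it starts in a bad cube, it remains there. We assume that it does not, so that it never meets a bad cube.

Write $\dot x=\lambda(t)w(t)$, where $\lambda$ is measurable, $0\le\lambda\le1$, and $\overline B_\eps(w(t))\subset F(x(t))$ whenever $\lambda(t)>0$. Let $x_k$ be the position at the first time when $\int_0^t\lambda\,ds=k\delta$. This time is at least $k\delta$. Every point of the trajectory is within $M\delta$ of some $x_k$. The arc from $x_k$ to $x_{k+1}$ will be called the $k$-th \emph{step}. We have $x_{k+1}=x_k+\delta\bar w_k$, where $\bar w_k$ is an average of values of $w$. By \eqref{canc} and convexity, if $x_k\in B$ and $\delta$ is small, then
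\begin{equation}\label{margin}
\overline B_{\eps/2}(\bar w_k)\subset F(y)\qquad\text{for every }y\in B_{\Lambda\delta}(x_k).
\end{equation}
If the step is contained in $U_i$, then its velocities lie in $F(a_i)$, and $\bar w_k$ belongs to $I_i:=\{w:\overline B_{7\eps/8}(w)\subset F(a_i)\}$.

\emph{Step 4: moving the samples away from the blinds.} We say that $U_i$ is \emph{two-way} if some $w\in I_i$ satisfies $w\cdot\nu_i\le\eps/4$. In this case we put $w_i:=w-(\eps/2)\nu_i$, so that
\begin{equation}\label{margin2}
\overline B_{\eps/4}(w_i)\subset F(y)\qquad\text{for every }y\in U_i .
\end{equation}
Otherwise we put $w_i:=-\eps\nu_i$. In both cases
\begin{equation}\label{push}
|w_i|\le M,\qquad w_i\cdot\nu_i\le-\eps/4,\qquad w_i\cdot\nabla f_i\le-\eps/8\ \text{ in }U_i .
\end{equation}

Fix Lipschitz functions $\Theta_i\colon\R\times\R^n\to[0,1]$, independent of $\delta$. We require $\Theta_i(t,x)=0$ if $t\le t_i+\kappa$ or if $x$ is outside a compact subset $L_i$ of $U_i$, and $\Theta_i(t,x)=1$ if $t\ge t_i+2\kappa$ and $x$ is in a fixed neighbourhood of $K_i$. If $x_k\in U_i$, we set $\theta_k:=\Theta_i(k\delta,x_k)$ and
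\[
z_k:=\begin{cases}x_k+N\delta\,\theta_kw_i&\text{if }x_k\in A_i,\\ x_k-N\delta\,\theta_kw_i&\text{if }x_k\notin A_i.\end{cases}
\]
If $x_k$ lies in none of the balls, we set $\theta_k:=0$ and $z_k:=x_k$.

Suppose that $\theta_k+\theta_{k+1}>0$. For small $\delta$ there is then an index $i$ with $B_{\Lambda\delta}(x_k)\subset U_i$ and $k\delta\ge t_i$. The blind $S_i$ is in place during the step, so $x_k\in A_i$ implies $x_{k+1}\in A_i$. We call such a step a \emph{return} if $x_k\notin A_i$ and $x_{k+1}\in A_i$. Returns occur only in two-way balls. Indeed, in the other balls $f_i(x_{k+1})-f_i(x_k)\ge\eps\delta/8$, whereas in a return this increment is less than $2\delta^2$.

Let $\tau_k:=\delta+N\delta(\theta_k+\theta_{k+1})$ for a return and $\tau_k:=\delta$ for every other step. Define
\[
\hat w_k:=\frac{z_{k+1}-z_k}{\tau_k},\qquad Z_k:=[z_k,z_{k+1}]+B_r\subset B_{\Lambda\delta}(x_k).
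\]
For a return, $\hat w_k$ is a convex combination of $\bar w_k$ and $w_i$. For the other steps, $|\hat w_k-\bar w_k|\le NM|\theta_{k+1}-\theta_k|=O(\delta)$. By \eqref{margin} and \eqref{margin2}, in either case
\begin{equation}\label{margin3}
\overline B_{\eps/4}(\hat w_k)\subset F(y)\qquad\text{for every }y\in Z_k,\text{ provided }x_k\in B.
\end{equation}

Finally, let $s_0:=\delta$ and $s_{k+1}:=s_k+\tau_k$. After a return in $U_i$, the trajectory remains in $A_i$ as long as it remains in $U_i$. Before the next return it must therefore travel from an $M\delta$-neighbourhood of $L_i$ to $\partial U_i$, and this takes at least $c/\delta$ steps, with $c>0$ independent of $\delta$. Let $T:=\max_it_i+2\kappa$. The number of returns with $k\delta\le T$ is thus bounded independently of $\delta$, and for small $\delta$
\begin{equation}\label{clock}
s_{k+1}\le k\delta+\kappa\qquad\text{whenever }k\delta\le T .
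\end{equation}

\emph{Step 5: $z_k$ is lit at time $s_k$.} For $k=0$ this follows from \eqref{dens}, since $z_0=x_0\in R_0$. Suppose that it holds for $k$. Then $x_k$ is within $\Lambda\delta$ of $E$, so $x_k\in B$. Let $v\in B_{2r/\tau_k}(\hat w_k)$. Then $|v-\hat w_k|\le\eps/32$, and $Z_k\subset O_v$ by \eqref{margin3}. We claim that
\begin{equation}\label{claim}
v\cdot\nu_u(y)<0\qquad\text{for every }y\in K_i\cap Z_k\text{ with }u^-(y)<s_{k+1}.
\end{equation}

If such a point $y$ exists, then $s_{k+1}>t_i+4\kappa$ by (iii). By \eqref{clock} this gives $k\delta\ge t_i+2\kappa$. Since $x_k$ and $x_{k+1}$ are within $O(\delta)$ of $K_i$, we have $\theta_k=\theta_{k+1}=1$. If $x_k$ and $x_{k+1}$ both lie in $A_i$, then $|y-z_k|\le2M\delta$, and \eqref{push} and $|\nabla f_i|\le2$ give
\[
f_i(y)\le\delta^2-N\eps\delta/8+4M\delta=\delta^2-M\delta<0 .
\]
If neither lies in $A_i$, we find in the same way that $f_i(y)>0$. As $f_i(y)=0$, the step must be a return. Hence
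\[
\hat w_k\cdot\nu_i=\frac{(\bar w_k+2Nw_i)\cdot\nu_i}{1+2N}\le\frac{M-N\eps/2}{1+2N}\le-\frac\eps8 .
\]
By (iii) we obtain $v\cdot\nu_u(y)\le-\eps/8+\eps/32+\eps/32<0$, which proves \eqref{claim}.

On the rest of $Z_k\cap J_u$ we use the inequality $(v\cdot\nu_u)^+\le M\varphi(\cdot,\nu_u)$. Since $x_k$ is not in a bad cube and $\tau_k\le(1+2N)\delta$,
\[
\int_{Z_k\cap J_{u\wedge s_{k+1}}}(v\cdot\nu_u)^+d\Hn\le M\mu'(Z_k)\le Mc_1\delta^{n-1}\le\frac{c_0|B_r|}{2^{n+2}\tau_k}.
\]
By Lemma~\ref{l:lit}, $z_{k+1}$ is lit at time $s_{k+1}$.

\emph{Step 6: conclusion.} Every point of the trajectory belongs to the set
\[
X_\delta:=\{x:\ |E\cap B_{\Lambda\delta}(x)|\ge c_0\,\omega_n(\eps\delta/64)^n\}\subset B .
\]
By the Lebesgue density theorem, $|X_\delta\setminus E|\to0$ as $\delta\to0$. The bad cubes have total volume at most $\kappa\delta$. For small $\delta$ we can take as $X$ the union of $X_\delta$ and the bad cubes.
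\end{proof}

A small deformation of space removes the initial credit $C\kappa$ in \eqref{budget}.

\begin{lemma}\label{l:transfer}
Let $G(x)$ be velocity sets. Suppose that there exist diffeomorphisms $\Phi_j$ of $\R^n$, converging to the identity in $C^1_{loc}$ together with their inverses, and numbers $\lambda_j\to1$ and $\eps_j\in(0,1)$, such that
\begin{equation}\label{Phi}
\Phi_j(\overline R_0)\subset R_0,\qquad\lambda_j\,D\Phi_j(x)\,G(x)\subset F_{\eps_j}(\Phi_j(x))\quad\text{for every }x .
\end{equation}
Then $V(G,\sigma')\le\wV(\sigma)$ whenever $\sigma'>\sigma$.
\end{lemma}

\begin{proof}
Let $u$ be a relaxed strategy for $\sigma$ with finite cost, so that $|\{u<\infty\}|$ and $\mu^u(\R^n)$ are finite. Fix $\sigma_1\in(\sigma,\sigma')$.

We first reduce to a bounded burned set. Let $R_0\subset B_{\rho_0}$ and $d(x):=(|x|-\rho_0)^+/M$. By the chain rule in $BV$, the function $u\vee d$ is a subsolution and $\mu^{u\vee d}_t\le\mu^u_t$. For $\rho>\rho_0+M$ let $u_1:=u\vee d$ in $B_\rho$ and $u_1:=\infty$ elsewhere. For a.e.\ $\rho$ this is a subsolution. Its new jumps lie in $\{u<\infty\}\cap\partial B_\rho$, and their lower trace is at least $1$. We can choose $\rho$ so that this set has arbitrarily small area. Then $u_1$ is a relaxed strategy for $\sigma_1$, and $\wJ(u_1)$ exceeds $\wJ(u)$ by as little as we wish. It is therefore enough to prove that $V(G,\sigma')\le\wJ(u_1)$.

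Fix $j$. There is $h>0$ such that every curve starting in $\Phi_j(\overline R_0)$ with speed at most $M$ remains in $R_0$ up to time $h$. Let $\gamma$ and $X$ be given by Proposition~\ref{p:rec} for $u_1$, $\eps_j$, and $\kappa\le\sigma_1h/C$. Define
\[
\gamma'(t):=\Phi_j^{-1}\big(\gamma(t/\lambda_j-h)\big)\quad\text{for }t\ge\lambda_jh,\qquad\gamma'(t):=\emptyset\quad\text{for }t<\lambda_jh .
\]
If $x(\cdot)$ is a trajectory for $G$ which avoids $\gamma'$, then $s\mapsto\Phi_j(x(\lambda_j(s+h)))$ is a trajectory for $F_{\eps_j}$ which avoids $\gamma$. Hence $R^{\gamma'}_\infty\subset\Phi_j^{-1}(R_0\cup X)$.

The ball $B$ does not depend on $j$ and $\kappa$, and $\beta$ and $\psi$ are continuous and positive. Applying $\Phi_j^{-1}$ to a rectifiable subset of $B$ therefore changes the integrals of $\beta$ and $\psi$ over it by a factor $1+o(1)$, uniformly as $j\to\infty$. By \eqref{budget},
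\[
\int_{\gamma'(t)}\psi\,d\Hn\le(1+o(1))\,\sigma_1t/\lambda_j\le\sigma't
\]
for $j$ large, so $\gamma'$ is admissible. Letting $\kappa\to0$, we get
\[
V(G,\sigma')\le\int_{\Phi_j^{-1}(\{u_1<\infty\})}\alpha\,dx+(1+o(1))\int\beta\,d\mu^{u_1},
\]
and the right-hand side tends to $\wJ(u_1)$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rel}]
If $U\Subset O_v$, then $v\in F_\eps(x)$ for every $x\in U$ when $\eps$ is small. Lemmas~\ref{l:cl} and~\ref{l:comp} thus give
\[
\wV(\sigma)\le\liminf_{\eps\to0^+}V(F_\eps,\sigma+\eps),\qquad\wV(\sigma)\le\lim_{\sigma'\downarrow\sigma}V(F,\sigma').
\]
For the opposite inequalities it suffices to check \eqref{Phi} for $G=F_\eps$ and, in cases (a) and (b), for $G=F$.

Since $R_0$ has Lipschitz boundary, there is a vector field $Y\in C^\infty_c(\R^n;\R^n)$ such that $\Phi:=\mathrm{id}+\eta Y$ maps $\overline R_0$ into $R_0$ for small $\eta>0$. By \eqref{canc}, $D\Phi(x)F_\eps(x)\subset F_{\eps/2}(\Phi(x))$ for every $x$ when $\eta$ is small. This proves \eqref{rel1}.

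In case (a), the same maps satisfy $D\Phi(x)F(x)\subset(1+\eta')F(\Phi(x))$ for some $\eta'>0$ which tends to $0$ with $\eta$. Moreover $(1-\eta')F\subset F_{\eta'r_0}$. Hence \eqref{Phi} holds with $\lambda=(1-\eta')/(1+\eta')$.

In case (b) we may assume that $0\in R_0$. Fix $v_0\in\intr F$ and a vector $\ell$ with $\ell\cdot v\ge|v|$ on $\mathcal C$. For a large constant $K\ge M|\ell|$ and for small $\eta>0$, consider the linear map
\[
\Phi(x):=(1-K\eta)\big(x+\eta(\ell\cdot x)v_0\big).
\]
For $x\in\overline R_0$, the point $\Phi(x)$ is a proper convex combination of $x$ and of the point $(1-K\eta)(\ell\cdot x)v_0/K$, which lies in $R_0$. So $\Phi(\overline R_0)\subset R_0$. For $v\in F\setminus\{0\}$, the vector $\Phi(v)$ is a convex combination of $0$, $v$, and $v_0$, with positive weight on $v_0$. So $\Phi(v)\in\intr F$.

Similarly, the compact set $\Sigma:=\Phi(\mathcal C)\cap\partial B_1$ lies in $\intr\mathcal C$, and therefore $r_1\Sigma\subset\intr F$ for some $r_1>0$. Every element of $\Phi(F)$ has the form $\lambda w$, with $0\le\lambda\le1$ and $w$ in $(\Phi(F)\setminus B_{r_1})\cup r_1\Sigma$. This is a compact subset of $\intr F$. Hence $\Phi(F)\subset F_\eps$ for some $\eps>0$, and \eqref{rel2} is proved.

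The last assertion holds because $V(F,\cdot)$ is monotone.
\end{proof}

\section{The case of a fire which cannot spread upwind}\label{s:wind}

In this section we prove that the blinds of Section~\ref{s:tools} may prevent the existence of a classical minimizer.

\begin{proof}[Proof of Theorem~\ref{t:even}]
We denote the coordinates by $(x,y)$. The triangle $R_0=\{2y<x,\ 2x<y,\ x+y>-3\}$ has area $3/2$. Consider the disjoint sets
\[
P_1:=\{-2<x<0,\ y\ge x/2\},\qquad P_2:=\{-2<y<0,\ x\ge y/2\}.
\]
They are filled by half-lines $p_\xi+se_\xi$, $s\ge0$, which leave $\partial R_0$ vertically in $P_1$ and horizontally in $P_2$. The parameter $\xi$ runs over two copies of $(-2,0)$, of total measure $4$. As a function of the point, $s=y-x/2$ in $P_1$ and $s=x-y/2$ in $P_2$. Let $T:=4/\sigma$.

\emph{Lower bound.} Let $\gamma$ be admissible with finite cost. Let $Z$ be the Borel set of points $z\in P_1\cup P_2$ such that $z\in\gamma(t)$ for every $t>s(z)$, and let $Z_t:=Z\cap\{s\le t\}$. Then $\Ho(Z_t)\le\sigma t$. For a.e.\ $\xi$ the line $p_\xi+\R e_\xi$ meets $\gamma_\infty$ in a finite set. Let $\tau(\xi)\in[0,\infty]$ be the least $s$ with $p_\xi+se_\xi\in Z$.

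If $s<\tau(\xi)$ and $\eta>0$ is small, the trajectory $t\mapsto p_\xi+(t-\eta)e_\xi$ avoids $\gamma$ and reaches $p_\xi+se_\xi$. Hence the burned area is at least $3/2+\int\tau\,d\xi$. In particular $\tau<\infty$ a.e., and so $\Ho(\gamma_\infty)\ge4$. If $\nu$ is the normal to $Z$, the area formula gives
\begin{equation}\label{chain}
|\{\tau\le t\}|\le\int_{Z_t}|\nu\cdot e_\xi|\,d\Ho\le\Ho(Z_t)\le\sigma t .
\end{equation}
Thus $\int\tau\,d\xi\ge\int_0^T(4-\sigma t)\,dt=8/\sigma$, and $\J(\gamma)\ge11/2+8/\sigma$.

Suppose that equality holds. Then all inequalities in \eqref{chain} are equalities for $t\le T$. So $\nu=\pm e_\xi$ a.e.\ on $Z_T$, and the tangential derivative of $s$ on $Z_T$ has modulus $1/2$. By the coarea formula on rectifiable sets,
\[
\int_0^t\#(Z\cap\{s=t'\})\,dt'=\tfrac12\Ho(Z_t)=\tfrac12\sigma t\qquad\text{for }t\le T .
\]
Differentiating, we find that $\sigma/2$ is an integer.

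\emph{Staircases.} Let $h\ge0$, and let $g_1,g_2\colon(-2,h]\to(-\infty,h]$ be nondecreasing left continuous step functions with $g_i(\xi)\ge\xi/2$ for $\xi<0$. Let $\Gamma$ be the union of the graphs $\{y=g_1(x)\}$ and $\{x=g_2(y)\}$, which has length $4+2h$. Both coordinates are nondecreasing along trajectories. Hence a trajectory can leave the open set
\[
\{-2<x<h,\ -2<y<h,\ y<g_1(x),\ x<g_2(y)\}\supset R_0
\]
only through $\Gamma$.

At time $t$ every trajectory satisfies $\max\{y,y-x/2\}<t$. So the fire is confined if each point of the first graph is built by the time $\max\{y,y-x/2\}$, and each point of the second by the time $\max\{x,x-y/2\}$. Since $x+y>-3$ along trajectories, the cost is then at most
\begin{equation}\label{stair}
\frac{11}2+\sum_{i=1}^2\int_{-2}^0\Big(g_i(\xi)-\frac\xi2\Big)d\xi+2h(3+h).
\end{equation}

Given $k\ge1$, let $h:=2/k$, $I_1:=(-2/k,h]$, and $I_j:=(-2j/k,-2(j-1)/k]$ for $2\le j\le k$. On $I_j$ we set
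\[
g_1=g_2:=h-\frac{j-1}k\Big(1-\frac4\sigma\Big).
\]
We build the two segments corresponding to $I_j$ at time $t_j:=4(j+1)/(\sigma k)$. The total length at that time is $\sigma t_j$, so the strategy is admissible. The segments are built early enough, because $t_1\le h$, while for $j\ge2$ we have $g_i(\xi)-\xi/2\ge h+4(j-1)/(\sigma k)\ge t_j$ on $I_j$. As $k\to\infty$, $g_i(\xi)-\xi/2\to-2\xi/\sigma$ uniformly, and \eqref{stair} tends to $11/2+8/\sigma$.

Finally, let $\sigma$ be even. We take $h=0$ and $g_1(\xi):=T\lceil\xi/(2T)\rceil$. If $\sigma/4$ is an integer, we take $g_2:=g_1$. Otherwise the leftmost step of $g_1$ has half the length of the others, and we obtain $g_2$ from $g_1$ by raising this step by $T/2$. In both cases the function $s$ maps $\Gamma$ into $[0,T)$ and takes almost every value exactly $\sigma/2$ times. The strategy $\gamma(t):=\Gamma\cap\{s\le t\}$ has length $\sigma\min\{t,T\}$, and \eqref{stair} equals $11/2+\sigma T^2/2=11/2+8/\sigma$.
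\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp} when $0\notin\intr F$]
The closed cone generated by $F$ is neither $\{0\}$ nor $\R^n$. It therefore has a nonzero boundary point, and a supporting hyperplane at that point. So we can choose orthonormal coordinates $x=(x',x_n)$ such that $v_1\ge0$ for every $v\in F$, and such that $e_n$ is a limit of directions of elements of $F$.

Denote by $B'_\rho$ the balls of $\R^{n-1}$ centred at $0$. Let $R_0:=B_1'\times(-4,-3)$ and $Q:=B_2'\times(-5,3)$. Let $\alpha\ge0$ be smooth, with $\alpha=0$ in $Q$ and $\alpha=1$ for $|x|\ge10$. Let $b\in C_c^\infty(B_1')$ be nonnegative, with $\int b\,dx'=1$. We define
\[
\beta(x):=\zeta(x_n)\,b(x')\,\big(1+(x_n-x_1)^2\big),
\]
where $\zeta\ge0$ is smooth, $\zeta=0$ on $(-\infty,-5]$, and $\zeta=1$ on $[-4,\infty)$.

Consider the barriers
\[
\Gamma_k:=(\partial Q\cap\{x_n\le2\})\cup\{|x'|\le2,\ x_n=\lceil kx_1\rceil/k\}.
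\]
Their areas are bounded, and their distance from $R_0$ is at least $1$. If $\sigma$ is large, each of them can be built at time $1/M$. Since $x_1$ is nondecreasing along trajectories, the fire then remains in $Q\cap\{x_n<\lceil kx_1\rceil/k\}$. The cost is at most $1+k^{-2}$, so $V(F,\sigma)\le1$.

Now let $\gamma$ be any admissible strategy with finite cost. Let $\Gamma:=\gamma_\infty\cap\{x_n\ge-7/2\}$, and let $\nu$ be its normal. We claim that
\begin{equation}\label{flux}
\int_\Gamma b(x')\,|\nu_n|\,d\Hn\ge1 .
\end{equation}
Fix $L>10$ and $\eta>0$. Let $w=(w',1)$ be a positive multiple of an element of $F$, and let $\pi(x):=x'-(x_n+7/2)w'$. If $a\in B_1'$ is not in $\pi(\Gamma\cap\{x_n\le L\})$, the segment from $(a,-7/2)$ in the direction $w$ is burned up to height $L$. The set of these points $a$ thus has measure at most $\J(\gamma)/(L-10)$. If $w$ is close to $e_n$, then $(b(\pi(x))-\eta)^+\le b(x')$ for $-7/2\le x_n\le L$. By the area formula,
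\[
\int(b-\eta)^+dx'-\frac{\J(\gamma)\sup b}{L-10}\le\int_\Gamma b(x')\,|\nu\cdot w|\,d\Hn .
\]
Since $b(x')\le\beta(x)$ is integrable on $\Gamma$, we can let $w\to e_n$. Letting then $\eta\to0$ and $L\to\infty$, we get \eqref{flux}.

It follows that $\J(\gamma)\ge1$, so $V(F,\sigma)=1$. If $\J(\gamma)=1$, then $x_n=x_1$ and $|\nu_n|=1$ a.e.\ on $\Gamma\cap\{b>0\}$. But $|\nu_n|=1/\sqrt2$ a.e.\ on $\Gamma\cap\{x_n=x_1\}$. Hence $\Gamma\cap\{b>0\}$ is $\Hn$-null, which contradicts \eqref{flux}.
\end{proof}

\section{The case of three or more dimensions}\label{s:high}

For a controllable fire in the plane, a relaxed barrier can be turned into a true one by adding a set of length zero (see \cite{DLR}). For $n\ge3$ this fails, because the fire can escape through a tree of thin tubes of small total area. Such trees are a standard source of sets of finite perimeter with a large topological boundary. The following theorem completes the proof of Theorem~\ref{t:sharp}.

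\begin{theorem}
Let $n\ge3$, let $F$ be controllable, let $\psi=1$, and let $\sigma>0$. There exist a ball $R_0$ and nonnegative functions $\alpha,\beta\in C^\infty(\R^n)$ such that $V(F,\sigma)=0$, while $\J(\gamma)>0$ for every admissible strategy $\gamma$.
\end{theorem}

\begin{proof}
Since $n\ge3$, we can choose $L$ so large that $L^{n-1}>\sigma T$, where $T:=3\sqrt n\,L/r_0$. To each dyadic subcube $Q$ of $[0,L]^{n-1}$ of generation $k\ge0$, with centre $c_Q$, we associate the point $z_Q:=(c_Q,-2^{-k}L)$. Let $z_0$ be the point of generation $0$. Choose $d<L/4$ with $\Hn(\partial B_{2d})\le\sigma d/(2M)$, and let $R_0:=B_d(z_0)$.

Fix $\rho<d$ and let $\rho_k:=4^{-k}\rho$. The \emph{tubes of generation $k$} are the open $\rho_k$-neighbourhoods of the segments $[z_Q,z_{Q'}]$, where $Q$ has generation $k$ and $Q'$ is a child of $Q$. They are convex and lie in $\{-2^{1-k}L<x_n<0\}$. The boundaries of all tubes have total area at most
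\[
C\sum_{k\ge0}2^{(n-1)k}\,2^{-k}L\,\rho_k^{n-2}\le C'L\rho^{n-2},
\]
and we choose $\rho$ so that this is at most $\sigma d/(2M)$.

Let $W$ be the union of $B_{2d}(z_0)$ and of all tubes, and let $W_k$ be the corresponding union up to generation $k$. Choose nonnegative smooth functions with
\[
\{\alpha>0\}=\{x_n>0\},\qquad\{\beta>0\}=W\cup\{x_n>0\}.
\]
The barrier $\partial W_k$ has area at most $\sigma d/M$ and lies at distance at least $d$ from $R_0$. If we build it at time $d/M$, we obtain an admissible strategy which confines the fire to $W_k$, where $\alpha=0$. On $\partial W_k$ the function $\beta$ vanishes outside the tubes of generation greater than $k$. On these tubes $\beta$ tends uniformly to $0$ as $k\to\infty$, since $\beta=0$ on $\{x_n=0\}$. Hence $V(F,\sigma)=0$.

Suppose now that $\gamma$ is admissible and $\int_{\gamma_\infty}\beta\,d\Hn=0$. Then the set $\mathcal N:=\gamma_\infty\cap\{\beta>0\}$ is $\Hn$-null. If $y\notin\mathcal N$, the radial projection of $\mathcal N$ from $y$ is null as well, so the segment $[y,y']$ misses $\mathcal N$ for a.e.\ $y'\in\R^n$.

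Since $\Hn(\gamma(T))<L^{n-1}$, there is a point $a\in[0,L]^{n-1}\times\{0\}$ which is not in $\gamma(T)$. Let $Q_k$ be a nested sequence of dyadic cubes shrinking to $a'$, where $a=(a',0)$. We choose inductively $y_k\in B_{\rho_k}(z_{Q_k})\setminus\mathcal N$ so that $[y_k,y_{k+1}]$ misses $\mathcal N$. Each of these segments lies in a tube, and therefore misses $\gamma_\infty$. Together they form a path from $y_0\in R_0$ to $a$, whose length is at most $\sum_k(\sqrt n\,2^{-k}L+2\rho_k)\le r_0T$.

Travelling along this path with speed $r_0$, the fire reaches $a$ by time $T$ and avoids $\gamma$. From $a$ it reaches almost every point of $\{x_n>0\}$ along a segment. Hence $\J(\gamma)\ge\int\alpha\,dx>0$.
\end{proof}

\end{document}
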